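# Invariants of $G_a$-actions on three-space over a Dedekind domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the kernel of every locally nilpotent derivation of $\mathbb Z[x,y,z]$ is finitely generated. The same holds over every Dedekind domain of characteristic zero, whatever its residue characteristics. The method also shows that every nontrivial $\mathbb A^2$-fibration over the affine line yields a counterexample to cancellation after a ramified base change.

## Introduction

We write $R^{[n]}$ for a polynomial ring in $n$ variables over $R$. Over a field, the invariants of a $G_a$-action on $\mathbb A^3$ are finitely generated by Zariski's theorem [Za]. In characteristic zero, for a nontrivial action, they form a polynomial ring in two variables. This is Miyanishi's theorem [Mi2]; see [DK] for fields that are not algebraically closed.

Over a base ring the problem is harder. Daigle and Freudenburg [DF1] found a $G_a$-action on $\mathbb A^3$ over $\mathbb Q[a,b]$ whose invariants are not finitely generated. For bases of dimension one, they proved finite generation for triangular actions over $k[t]$ [DF2]. Bhatwadekar and Daigle [BD] then proved it for all actions over Dedekind domains containing $\mathbb Q$. Kaliman [Ka2] gave a geometric proof over complex curves, building the quotient as a tower of affine modifications.

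These results require residue characteristic zero, so they leave open the case of $\mathbb Z$. We settle it.

**Theorem 0.1.** *Let $R$ be a Dedekind domain of characteristic zero. Let $A$ be the kernel of a nonzero locally nilpotent $R$-derivation of $R[x,y,z]$, or the ring of invariants of a nontrivial $G_a$-action on $\mathbb A^3_R$. Then $A$ is a finitely generated Gorenstein $R$-algebra. If $R$ is a principal ideal domain, then $A$ is a free module of finite rank over a polynomial subring $R[f,u]$.*

The theorem follows from a statement that involves no group and no hypothesis on the characteristic. By an *$\mathbb A^n$-fibration* over $R$ we mean a flat finitely generated $R$-algebra $B$ with $B\otimes_R\kappa(\mathfrak p)\simeq\kappa(\mathfrak p)^{[n]}$ for every prime $\mathfrak p$.

**Theorem 0.2.** *Let $R$ be any Dedekind domain with fraction field $K$, and let $B$ be an $\mathbb A^n$-fibration over $R$. Let $S\subset B\otimes_RK$ be a $K$-subalgebra isomorphic to $K^{[2]}$, and put $A=S\cap B$. Then*

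1. *$A$ is a finitely generated $R$-algebra;*
2. *for every maximal ideal $\mathfrak p$ of $R$, the ring $A_{\mathfrak p}$ is free of finite rank over a subring $R_{\mathfrak p}^{[2]}$, and so $A$ is Cohen–Macaulay;*
3. *if $R$ is a principal ideal domain and $B=R^{[n]}$, then $A$ is free of finite rank over a subring $R^{[2]}$.*

For instance, $\mathbb Q[f,g]\cap\mathbb Z[x_1,\dots,x_n]$ is finitely generated for any two algebraically independent polynomials $f,g$. The example of [DF1] shows that Theorem 0.2 fails for a base of dimension two. Viewed over $\mathbb Q[a]$, it also shows that $K^{[2]}$ cannot be replaced by $K^{[3]}$.

The proof rests on a single polynomial, obtained as a norm from a curve in $\operatorname{Spec}B$. The idea of pushing forward a finite multisection to get a principal divisor appears in [Ka2], where it is applied to analytic germs. Our polynomial has the division property of MacLane's key polynomials [Mac], and this makes a tower of modifications unnecessary.

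The same polynomial gives information on $\mathbb A^2$-fibrations over a line. In characteristic zero these are trivial ([Sa], [BCW]). In characteristic $p$, Asanuma [As] found nontrivial ones. Gupta ([Gu1], [Gu2]) proved that the nontrivial ones of the form $t^my=F(t,z,w)$ with $m\ge2$ are not affine spaces. The next theorem assumes no such presentation.

**Theorem 0.3.** *Let $k$ be algebraically closed, let $B$ be an $\mathbb A^2$-fibration over $k[t]$, and put $O=k[t]_{(t)}$. Suppose that $B_O=B\otimes_{k[t]}O$ is not $O$-isomorphic to $O^{[2]}$.*

1. *If $B\simeq k^{[3]}$, then $B_O=O[f,g,F(f,g)/t]$ for some $f,g\in B$ and some polynomial $F$ over $k$.*
2. *For every $m\ge2$, the ring $B[s]/(s^m-t)$ is stably polynomial over $k$ but is not isomorphic to $k^{[3]}$.*

Statement (1) is only a partial extension to characteristic $p$ of Kaliman's theorem that polynomials on $\mathbb C^3$ with general fiber $\mathbb C^2$ are variables [Ka1]. We do not treat the case that it leaves.

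## 1. General facts

**Notation 1.1.** Let $O$ be a discrete valuation ring with uniformizer $\pi$, residue field $\kappa$ and fraction field $K$. Let $B$ be an $\mathbb A^n$-fibration over $O$. It is a domain, it is smooth over $O$, and $\pi B$ is prime.

We denote by $v$ the $\pi$-adic valuation of $\operatorname{Frac}B$, and by a bar the reduction modulo $\pi$. Thus
$$B=\{b\in B[1/\pi] : v(b)\ge0\}.$$
The $\pi$-adic completion of $O[\tau]$ is denoted by $O\langle\tau\rangle$.

**Lemma 1.2.** *If a field $L$ with $K\subset L\subset\operatorname{Frac}B$ has transcendence degree $d$ over $K$, then its residue field has transcendence degree $d$ over $\kappa$.*

*Proof.* In an extension of valued fields, the transcendence degree of the residue extension is at most that of the extension itself. Apply this to $L/K$ and to $\operatorname{Frac}B/L$. The two residual degrees add up to $n$, so both inequalities are equalities. ∎

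**Lemma 1.3.** *Let $f\in B[1/\pi]$ be transcendental over $K$. After replacing $f$ by another generator of $K[f]$, we have $f\in B$ and $\bar f\notin\kappa$. For any such $f$ there is an $O$-homomorphism $\lambda:B\to O\langle\tau\rangle$ for which the reduction of $\lambda(f)$ is not constant.*

*Proof.* Scale $f$ into $B$. As long as $\bar f\in\kappa$, replace $f$ by $(f-c)/\pi$ for a suitable $c\in O$. If this never stopped, the original $f$ would be a limit of elements of $K$. The residue field of $K(f)$ would then be $\kappa$, contrary to Lemma 1.2.

Write $B/\pi B=\kappa[x_1,\dots,x_n]$. For $e>\deg\bar f$, the substitution $x_i\mapsto\tau^{e^i}$ sends $\bar f$ to a nonconstant polynomial. By smoothness, this homomorphism lifts successively to all the rings $O[\tau]/(\pi^m)$. The limit is $\lambda$. ∎

**1.4. Facts on $G_a$-actions.** Let $k$ be algebraically closed of any characteristic, and let $\varphi:C\to C[T]$ define a nontrivial $G_a$-action on a $k$-domain $C$. Section 4 uses the following facts; see [Cr] for (a) and (b), and [Mi1] for (c).

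(a) The ring of invariants $C^\varphi$ is factorially closed, that is, it contains every factor of each of its nonzero elements. It is also algebraically closed in $C$.

(b) If $\deg_T\varphi(\tau)$ is positive and minimal, then the leading coefficient $c$ of $\varphi(\tau)$ is invariant, and $C[1/c]=C^\varphi[1/c][\tau]$ is a polynomial ring in $\tau$.

(c) If $C=k^{[2]}$, then $C^\varphi=k[p]$ for a variable $p$ of $C$.

## 2. Adapted polynomials

**Notation 2.1.** Let $E$ be a field complete for a normalized discrete valuation $v$. Extend $v$ to an algebraic closure $\Omega$. Let $w$ be an integer-valued extension of $v$ to $E(T)$. We assume that $w(T)\ge0$ and that the residue field of $w$ is transcendental over that of $E$.

For $q\in\Omega[T]$, let $w_0(q)$ be the least value of a coefficient of $q$.

The next lemma is standard; see [AP].

**Lemma 2.2.** *There are $a\in\Omega$, $r\in\mathbb Q$, and an extension of $w$ to $\Omega(T)$ such that*
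$$w\Big(\sum c_i(T-a)^i\Big)=\min_i\big(v(c_i)+ir\big)\qquad(c_i\in\Omega).\tag{1}$$

*Proof.* Take any extension. An element with transcendental residue is a product of a constant and factors $((T-a_j)/c_j)^{\pm1}$, all of value zero. One of these factors, say $(T-a)/c$, has transcendental residue. Then (1) holds with $r=v(c)$. ∎

Since $w(T)\ge0$, we have $v(a)\ge0$ and $r\ge0$. Factoring into linear factors gives
$$w_0(q)\le w(q)\le w_0(q)+r\deg q\qquad(q\ne0).\tag{2}$$

**Definition 2.3.** Let $\Delta=\{\gamma\in\Omega:v(\gamma-a)\ge r\}$, and let $U$ be the union of the conjugates of $\Delta$ under $\operatorname{Aut}(\Omega/E)$. It is a finite union of disjoint discs. A monic nonconstant polynomial $h\in E[T]$ is *adapted* if all its roots lie in $U$.

**Lemma 2.4.** *An element $\gamma\in\Omega$ lies in $U$ if and only if $v(q(\gamma))\ge w(q)$ for all $q\in E[T]$.*

*Proof.* Both conditions are stable under conjugation. Necessity therefore follows from (1).

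For sufficiency, let $q=\prod(T-a_i)$ be the minimal polynomial of $a$, with roots repeated according to multiplicity. After conjugating $\gamma$, we may assume that $v(\gamma-a)\ge v(\gamma-a_i)$ for all $i$. Then $v(a-a_i)\ge v(\gamma-a_i)$.

If $\gamma\notin\Delta$, it follows that
$$v(\gamma-a_i)\le\min\big(r,v(a-a_i)\big)=w(T-a_i),$$
with strict inequality when $a_i=a$. Summing gives $v(q(\gamma))<w(q)$. ∎

**Lemma 2.5.** *If $q,q'\in E[T]$ satisfy $w(q-q')>w(q)$, then they have the same number of roots in $U$, counted with multiplicity.*

*Proof.* The number of roots of $q$ in $\Delta$ is the largest index at which the minimum in (1) is attained. It is therefore the same for $q'$. A polynomial over $E$ has equally many roots in each conjugate of $\Delta$. ∎

**Proposition 2.6.** *Let $h$ be adapted of degree $N$. If $q=\sum q_ih^i$ with $q_i\in E[T]$ and $\deg q_i<N$, then*
$$w(q)=\min_i\big(w(q_i)+i\,w(h)\big).$$

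*Proof.* Write $q=q_0+hq'$. By induction it suffices to show that $w(q)=\min(w(q_0),w(hq'))$.

Otherwise $q_0\ne0$ and $w(q_0)=w(hq')<w(q)$. By Lemma 2.5, $q_0$ has as many roots in $U$ as $-hq'$, hence at least $N$. This contradicts $\deg q_0<N$. ∎

## 3. Criterion for finite generation

**Notation 3.1.** Let Notation 1.1 hold. Let $f,g\in B$ be algebraically independent over $K$, with $\bar f\notin\kappa$. Put $A=K[f,g]\cap B$.

Since $\bar f$ is transcendental over $\kappa$, the restriction of $v$ to $K(f)$ is the Gauss valuation. Let $E$ be the closure of $K(f)$ in the completion of $\operatorname{Frac}B$. Its residue field is $\kappa(\bar f)$, and its valuation ring contains $O\langle f\rangle$.

By Lemma 1.2, the residue field of $E(g)$ is transcendental over $\kappa(\bar f)$. In particular $g$ is transcendental over $E$. Hence $w(q)=v(q(g))$ defines a valuation as in Notation 2.1, and
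$$A=\{q(g): q\in K[f][T],\ w(q)\ge0\}.\tag{3}$$

The essential point is to find an adapted polynomial whose coefficients have no denominators in $f$.

**Proposition 3.2.** *There is an adapted polynomial in $O[f][T]$.*

*Proof.* Take $\lambda$ from Lemma 1.3, and let $N\ge1$ be the degree of the reduction of $\lambda(f)$. Regard $O\langle\tau\rangle$ as an algebra over $O\langle f\rangle$ through $f\mapsto\lambda(f)$. Modulo $\pi$ it is free with basis $1,\tau,\dots,\tau^{N-1}$. Both rings are complete and have no $\pi$-torsion, so these elements form a basis before reduction as well.

Let $\hat h\in O\langle f\rangle[T]$ be the characteristic polynomial of multiplication by $\lambda(g)$. Each of its roots has the form $\gamma=\varepsilon(\lambda(g))$ for an $O\langle f\rangle$-homomorphism $\varepsilon:O\langle\tau\rangle\to\Omega$. The image of $\varepsilon$ is integral over $O\langle f\rangle$, so $v$ is nonnegative on it.

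For a nonzero $q\in O[f][T]$ we have $q(g)\in\pi^{w(q)}B$. Applying $\varepsilon\circ\lambda$ gives
$$v(q(\gamma))\ge w(q).$$
This inequality extends to $K(f)[T]$ by scaling. It then extends to $E[T]$ by continuity, because $v(\gamma)\ge0$ and $w\ge w_0$. By Lemma 2.4, $\hat h$ is adapted.

Finally, choose a monic $h\in O[f][T]$ of degree $N$ with $w_0(h-\hat h)>w(\hat h)$. It is adapted by (2) and Lemma 2.5. ∎

**Theorem 3.3.** *Let $h\in O[f][T]$ be adapted of degree $N$, and put $u=h(g)/\pi^{w(h)}$. Let $A_0$ consist of the elements of $A$ of degree less than $N$ in $g$. Then $A_0$ is a free $O[f]$-module of rank $N$, and*
$$A=\bigoplus_{i\ge0}A_0u^i.$$
*Thus $A$ is free of rank $N$ over the polynomial ring $O[f,u]$.*

*Proof.* Since $h$ is monic, every element of $K[f,g]$ is uniquely of the form $\sum q_i(g)u^i$ with $q_i\in K[f][T]$ and $\deg q_i<N$. By Proposition 2.6, its value is $\min w(q_i)$. Together with (3), this gives the decomposition.

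By (2), for any integer $l\ge rN$ we have
$$A_0\subset\pi^{-l}\bigoplus_{j<N}O[f]\,g^j.$$
So $A_0$ is a finite $O[f]$-module. It becomes free of rank $N$ after inverting $\pi$.

The module $A_0/\pi A_0$ embeds in the domain $B/\pi B$. It is therefore torsion-free, hence free, over $\kappa[\bar f]$. Since $A_0$ has no $\pi$-torsion, the local flatness criterion shows that $A_0$ is projective. Finitely generated projective modules over a polynomial ring in one variable over a principal ideal domain are free [Se]. ∎

**Example 3.4.** On $\mathbb Z[x,y,z]$ consider
$$D=2\partial_x-4x^3\partial_y-(1+6x^5)\partial_z.$$
After inverting $2$, its kernel is generated by $f=x^4+2y$ and $g=x+x^6+2z$.

The polynomial $F=(g^2-f^3)^2-f$ is congruent to $2y$ modulo $4$. Hence $u=F/2$ has integer coefficients and reduces to $y$. Modulo $2$, the only relation between $f$ and $g$ is $g^4+f^6+f=0$. So $\mathbb Z[f,g,u]/(2u-F)$ remains embedded in $\mathbb Z[x,y,z]$ after reduction modulo $2$, and it equals $\ker D$.

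Over $\mathbb Z_{(2)}$ this is one of Asanuma's nontrivial $\mathbb A^2$-fibrations [As, Theorem 5.1]. By [Sa], such rings of invariants cannot occur in residue characteristic zero.

## 4. Plane fibrations over a line

**Notation 4.1.** Let $k$, $B$ and $O$ be as in Theorem 0.3, and put $K=k(t)$. Choose $f,g\in B$ with $B\otimes K=K[f,g]$. Put $M=O[f,g]$, and let $\mathfrak q$ be the kernel of
$$k[f,g]=M/tM\longrightarrow B/tB.$$
In this section a bar denotes reduction modulo $tM$.

**Lemma 4.2.** *One can choose $f,g$ so that $\mathfrak q=(F)$, where $F$ is irreducible and is not a variable of $k[f,g]$.*

*Proof.* The prime $\mathfrak q$ is nonzero, since otherwise $B_O=M$. Suppose that it contains a variable, as it does when it is maximal. After a change of coordinates over $k$, we may assume that $g\in tB$. Replace $g$ by $g/t$.

This lowers the order of vanishing along $t=0$ of the nonzero section $df\wedge dg$ of the line bundle $\Omega^2_{B/k[t]}$. So the process stops. ∎

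Fix any $f,g,F$ as in Lemma 4.2. The image of $f$ in $B/tB$ is not constant, so Section 3 applies with $A=B_O$. Let $h\in O[f][T]$ be adapted, and regard it as an element of $M$.

By Lemma 2.4 applied to $F$, the residues of all roots of $h$ are roots of $F$. After scaling $F$, Gauss's lemma gives $\bar h=F^e$ for some $e\ge1$. Put
$$\mu=v(h)/e.$$

**Lemma 4.3.** *For $q\in M$ with $\bar q\ne0$, one has $v(q)\le\mu\operatorname{ord}_F\bar q$. In particular $\mu\ge v(F)\ge1$. If $\mu=1$, then $B_O=M[F/t]$.*

*Proof.* Put $i=\operatorname{ord}_F\bar q$, and expand $q^e=\sum q_lh^l$ in $M$ with $\deg_gq_l<\deg_gh$. Reduction modulo $t$ shows that $F\nmid\bar q_i$, so $v(q_i)=0$. Proposition 2.6 gives $e\,v(q)\le i\,v(h)$, which is the inequality.

Suppose that $\mu=1$, and let $q/t^j\in B_O$ with $j>0$ and $\bar q\ne0$. Then $\bar q=F^jq'$ for some $q'\in k[f,g]$. Subtracting $q'(F/t)^j$ lowers the order of the pole, and induction finishes the proof. ∎

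The next proof uses the homogenization method of [ML] and [DHM], as do Gupta's papers.

**Proposition 4.4.** *If $\mu>1$, then the invariants of every nontrivial $G_a$-action on the $k$-algebra $B$ lie in $M$. Consequently $B\not\simeq k^{[3]}$.*

*Proof.* The second claim follows from the first, because $k^{[3]}$ is generated by such invariants whereas $F/t\in B\setminus M$.

*Step 1: the graded ring.* Let $\operatorname{ord}$ be the $t$-adic valuation defined by $M$, and let $\operatorname{gr}B\subset k[t^{\pm1},f,g]$ be the associated graded ring. It contains $k[t,f,g]$ and $F^e/t^{e\mu}$. By Lemma 4.3 it is contained in
$$G=k[t,f,g]\oplus\bigoplus_{j>0}t^{-j}F^{\lceil j/\mu\rceil}k[f,g].$$

Write $\mu=\alpha/\beta$ in lowest terms, so that $\alpha\ge2$. The ring $G$ is the subring of $k[t^{\pm1},f,g]$ on which the valuation
$$\sum t^iq_i\longmapsto\min_i(\beta i+\alpha\operatorname{ord}_Fq_i)$$
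is nonnegative. Hence $G$ is normal. It is also integral over $k[t,f,g,F^e/t^{e\mu}]$, so it is the normalization of $\operatorname{gr}B$.

*Step 2: the graded action.* Let $\varphi:B\to B[T]$ define a nontrivial action. Give $T$ the least weight for which $\operatorname{ord}\varphi(b)\ge\operatorname{ord}b$ holds for $b=t,f,g$. This weight exists because one of these three elements is not invariant.

The inequality then holds on $k[t,f,g]$. The opposite inequality holds because $\varphi(b)$ has constant term $b$. Thus $\varphi$ preserves $\operatorname{ord}$ on the fraction field of $B$.

It follows that $\varphi$ induces a homogeneous action on $\operatorname{gr}B$. This action is nontrivial by the minimality of the weight, and it fixes the leading forms of invariants. It extends to $G$, since $G[T]$ is normal.

Suppose that some invariant of $\varphi$ lies outside $M$. Then $G$ has a nonzero invariant $t^{-j}q$ with $j>0$ and $q\in k[f,g]$. Put $y=F^\beta/t^\alpha$. In $G$ we have the factorization
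$$(t^{-j}q)^\alpha=y^j\cdot(q^\alpha/F^{\beta j}),$$
so $y$ is invariant by 1.4(a).

Choose integers $a,b$ with $a\beta+b\alpha=1$, and put $\rho=t^aF^b$. The action extends to
$$G[1/y]=\bigoplus_{0\le i<\alpha}k[f,g][y^{\pm1}]\,\rho^i,\qquad F=\rho^\alpha y^a,\quad t=\rho^\beta y^{-b}.$$
The degrees of $\rho$ and $y$ are $a$ and $-\alpha$, which are coprime. So every homogeneous element of $G[1/y]$ has the form $q\rho^iy^j$ with $q\in k[f,g]$ and $0\le i<\alpha$.

*Step 3: the case where $\rho$ is invariant.* Then $t$ and $F$ are invariant. Specializing $t$ to a general constant in $G[1/t]=k[t^{\pm1},f,g]$ gives a nontrivial action on $k[f,g]$ that fixes $F$. By 1.4(c), the irreducible polynomial $F$ is a variable. This is a contradiction.

*Step 4: the case where $\rho$ is not invariant.* By 1.4(a), the invariants of $G[1/y]$ are $\Lambda[y^{\pm1}]$, where $\Lambda$ is an algebraically closed subring of $k[f,g]$ of transcendence degree one. Put $L=\operatorname{Frac}\Lambda$.

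The element $\tau$ in 1.4(b) can be chosen homogeneous. Its leading coefficient is then a unit in $L[y^{\pm1}]$, so
$$L\otimes_\Lambda G[1/y]=L[y^{\pm1}][\tau].$$
All degrees occur in this ring, so the degree $d$ of $\tau$ is prime to $\alpha$. Taking parts of degree zero gives
$$L\otimes_\Lambda k[f,g]=L[z],\qquad z=\tau^\alpha y^d.$$

Since $\alpha\ge2$, we can write $\rho=q_1\tau^iy^j$ and $\tau=q_2\rho^ly^{j'}$ with $q_1,q_2\in L[z]$ and $0<i,l<\alpha$. Comparing degrees in $\tau$ gives $i=l=1$ and $q_1\in L$. Therefore $F=q_1^\alpha z$, and
$$L\otimes_\Lambda k[f,g]=L[F].$$

For a nonzero $c\in\Lambda$ that clears denominators, the translation $F\mapsto F+cT$ preserves $k[f,g]$. Its ring of invariants is $\Lambda$. By 1.4(c), we have $\Lambda=k[p]$ and $k[f,g]=k[p,p']$ for some $p,p'$. Hence
$$F=c_1(p)p'+c_0(p)$$
with $c_1\ne0$ and $c_0,c_1$ coprime.

The element $c_1(p)$ is a unit in $k[f,g]/(F)\subset B/tB=k^{[2]}$, and the image of $p$ there is transcendental. So $c_1$ is constant and $F$ is a variable. This is again a contradiction. ∎

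## 5. Main theorems

### 5.1. Proof of Theorem 0.2

Write $S=K[f,g]$ with $f,g\in B$. By generic freeness, $B[1/c]$ is free over $R[f,g][1/c]$ for some nonzero $c\in R[f,g]$. Let $\Sigma$ be the finite set of maximal ideals of $R$ that contain all coefficients of $c$.

For $\mathfrak p\notin\Sigma$, the map $(R/\mathfrak p)[f,g]\to B/\mathfrak pB$ is injective. Hence $A_{\mathfrak p}=R_{\mathfrak p}[f,g]$.

For any maximal ideal $\mathfrak p$, Lemma 1.3, Proposition 3.2 and Theorem 3.3 show that $A_{\mathfrak p}$ is free of finite rank over a subring $R_{\mathfrak p}^{[2]}$. For each $\mathfrak p\in\Sigma$, choose finitely many elements of $A$ that generate $A_{\mathfrak p}$. Together with $f$ and $g$, they generate a subalgebra with the same localizations as $A$. This proves (1) and (2).

For (3), normalize $f$ to have zero constant term and content one. Then $f$ is nonconstant modulo every maximal ideal. Define $\Sigma$ for this choice of $f$, and for each $\mathfrak p\in\Sigma$ choose an adapted polynomial $h_{\mathfrak p}\in R_{\mathfrak p}[f][T]$. Passing to powers, we may assume that all $h_{\mathfrak p}$ have the same degree $N\ge1$.

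By the Chinese remainder theorem and Lemma 2.5, there is a monic $h\in R[f][T]$ of degree $N$ that is adapted at every $\mathfrak p\in\Sigma$. At the other primes $w=w_0$, so $h$ is adapted there too.

Let $u$ be $h(g)$ divided by its content in $B$, and let $A_0\subset A$ consist of the elements of degree less than $N$ in $g$. By (2), $A_0$ is a finite $R[f]$-module. Applying Theorem 3.3 at each prime shows that $A_0$ is projective and that $A=\bigoplus A_0u^i$. By [Se], $A_0$ is free. ∎

### 5.2. Proof of Theorem 0.1

By Miyanishi's theorem, the invariants of the induced action on $K[x,y,z]$ form a ring $S\simeq K^{[2]}$. We have $A=S\cap R[x,y,z]$, so Theorem 0.2 gives everything except the Gorenstein property.

Each $A_{\mathfrak p}$ is factorially closed in $R_{\mathfrak p}[x,y,z]$, hence factorial. It is also Cohen–Macaulay and a quotient of a regular ring. Such a ring is Gorenstein by Murthy's theorem [Mu]. ∎

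### 5.3. Proof of Theorem 0.3

If $B\simeq k^{[3]}$, then $\mu=1$ by Proposition 4.4. Lemma 4.3 now gives (1).

For (2), note that $B'=B[s]/(s^m-t)$ is an $\mathbb A^2$-fibration over $k[s]$, and that $B'/sB'=B/tB$. So the same $f,g,F$ satisfy the conclusion of Lemma 4.2 for $B'$, which is all that Lemma 4.3 and Proposition 4.4 use. Since $F\in s^mB'$, the corresponding number $\mu$ is at least $m\ge2$. Hence $B'\not\simeq k^{[3]}$.

By Asanuma's theorem [As, Corollary 3.5], an affine space fibration over a regular ring is stably the symmetric algebra of a projective module. Projective $k[s]$-modules are free, so $B'$ is stably polynomial. ∎

### 5.4. Concluding remark

Kernels of locally nilpotent derivations of $\mathbb Z^{[n]}$ are finitely generated for $n=3$ by Theorem 0.1. They need not be for $n\ge5$, by [DF1]. Our argument does not decide the case in between.

*Is the kernel of every locally nilpotent derivation of $\mathbb Z^{[4]}$ finitely generated?*
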